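\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bfM}{\mathbf M}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Betti numbers in generic multidegrees via the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finitely generated $\mathbb Z^m$-graded module over
$R=\Bbbk[x_1,\dots,x_m]$, where $\Bbbk$ is any field, and let $\alpha$
be a generic element of its LCM-lattice. Charalambous and Tchernev
proved that the Betti numbers $\beta_{i,\alpha}(L)$ with $i\ge1$ vanish
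for all but one explicit value of $i$, and that the remaining one is
the $\beta$-invariant of a minor of the matroid of $L$. We give a short
proof of this theorem. It uses only the Koszul complex, the long exact
sequence of a mapping cone, and linear algebra.
\end{abstract}

\maketitle

\section*{Introduction}

We fix a field $\Bbbk$, the polynomial ring $R=\Bbbk[x_1,\dots,x_m]$
with $m\ge1$ and its usual $\mathbb Z^m$-grading, and a finitely
generated $\mathbb Z^m$-graded $R$-module $L$. We also fix a minimal
graded free presentation
\[
E\overset{\Phi}\lra G\lra L\lra 0
\]
and a homogeneous basis $S$ of $E$. The coefficients of $\Phi$ define
a matroid on $S$. In \cite{CT} Charalambous and Tchernev introduced
generic multidegrees $\alpha$, attached to each of them a minor
$\bfM_\alpha$ of this matroid, and expressed the Betti numbers
$\beta_{i,\alpha}(L)=\dim_\Bbbk\Tor_i^R(L,\Bbbk)_\alpha$ through Crapo's
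$\beta$-invariant \cite{C} of $\bfM_\alpha$. The purpose of this note
is to give an elementary proof of their result
\cite[Theorem~5.8]{CT} in its full generality, Theorem~\ref{main}.

The proof in \cite{CT}, which is the only earlier one we know, has two
halves. One half reduces the problem to a complex of spans of vectors.
It relies on Tchernev's T-resolution \cite{T}, on its behavior under
restriction, and on the spectral sequences of a double complex. The
other half computes the homology of the complex of spans. It passes to
a simplicial complex, then by two homotopy equivalences to a geometric
semilattice, and then quotes the shellability theorem of Wachs and
Walker \cite{WW} and known homology computations.

We replace each half by a few lines. Genericity says that the complex
of spans is already a face of the Koszul complex in multidegree
$\alpha$, and that the remaining variables contribute only exact
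complexes, Lemma~\ref{reduction}. For the homology we split off one
vector. If that vector is a loop, the two resulting faces are equal,
and if it is a coloop, one is a retract of the other. These are
exactly the cases in which an induction on the number of vectors would
otherwise allow homology in a wrong degree, Theorem~\ref{spans}. No
result of \cite{CT} or \cite{T} is used.

Several ingredients come from earlier work. The complex of spans and
the statement of Theorem~\ref{spans} are from
\cite[Sections~3 and~4]{CT}. Computing multigraded Betti numbers one
degree at a time from the Koszul complex goes back to Hochster
\cite{H}. Guidolin and Landi \cite{GL} treat these pieces of the Koszul
complex as iterated mapping cones in order to constrain the support of
Betti tables. Deletion and contraction are the classical tools for the
$\beta$-invariant \cite{C}. Dancso and Licata \cite{DL} study cubes
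built from the spans of a vector arrangement, along with long exact
sequences for deletion and restriction. Beecher \cite{B} showed that
$\beta$-invariants also give the ranks of the summands of the
T-resolution.

Section~1 fixes the notation. In Section~2 we find the homology of a
cube of spans. In Section~3 we compare that cube with the Koszul
complex and obtain the theorem, followed by the Hochster-type formula
of \cite{CT} and an example.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and we omit the braces around
one-element sets in unions and differences.

\subsection{Cubes of subspaces}\label{cubes}
Let $W$ be a finite-dimensional vector space and $J$ a finite set of
integers. A \emph{cube} on $J$ is a family $C$ of subspaces
$C(F)\subseteq W$, for $F\subseteq J$, such that
$C(F\cup j)\subseteq C(F)$ for all $F$ and $j$. Let $e_F$ denote the
standard basis elements of the exterior algebra on the symbols $e_j$.
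We regard $C$ as the complex with
$C_i=\bigoplus_{|F|=i}C(F)\otimes e_F$ and
\[
\partial(w\otimes e_{j_1}\wedge\dots\wedge e_{j_i})=
\sum_{k=1}^i(-1)^{k-1}\,
w\otimes e_{j_1}\wedge\dots\wedge\widehat{e_{j_k}}\wedge\dots\wedge e_{j_i}.
\]
In each direction $j\in J$ the cube has a \emph{small face} $C'$ and a
\emph{large face} $C''$. These are the cubes on $J\setminus j$ given by
$C'(F)=C(F\cup j)$ and $C''(F)=C(F)$. For $y\in C''$ and $z\in C'$ we
have $\partial(y+e_j\wedge z)=\partial y+z-e_j\wedge\partial z$. Thus
$C$ is the mapping cone of the inclusion $\iota\colon C'\to C''$, and
there is an exact sequence
\begin{equation}\label{les}
\HH_i(C')\xrightarrow{\HH_i(\iota)}\HH_i(C'')\lra\HH_i(C)\lra
\HH_{i-1}(C')\xrightarrow{\HH_{i-1}(\iota)}\HH_{i-1}(C'').
\end{equation}
In particular:
\begin{itemize}
\item[(a)] if $C'=C''$ then $C$ is exact;
\item[(b)] if $C'$ is exact then $\HH_i(C)\cong\HH_i(C'')$ for all $i$.
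\end{itemize}

\subsection{The matroid of the presentation}
In the module setting we take $W=G/(x_1-1,\dots,x_m-1)G$. For $a\in S$
let $v_a\in W$ be the class of $\Phi(a)$, and for $A\subseteq S$ let
$V_A$ be the span of the $v_a$ with $a\in A$. The matroid
$\bfM=\bfM(\Phi,S)$ on $S$ has rank function $A\mapsto\dim V_A$. The
\emph{$\beta$-invariant} of any matroid with ground set $I$ and rank
function $r$ is the number
\[
(-1)^{r(I)}\sum_{B\subseteq I}(-1)^{|B|}r(B).
\]

\subsection{Generic multidegrees}
The degree of a nonempty subset of $S$ is the componentwise maximum of
the degrees of its elements. These degrees form the \emph{LCM-lattice}
$\Lambda$. For $\gamma\in\mathbb Z^m$ put
$I^\gamma=\{a\in S\mid\deg a\le\gamma\}$. Following \cite{CT}, we call
$\alpha\in\Lambda$ \emph{generic} if the subsets of $S$ of degree
$\alpha$ form an interval $[I_\alpha,I^\alpha]$ under inclusion. Then
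$I_\alpha\neq\emptyset$, and we set
$I(\alpha)=I^\alpha\setminus I_\alpha$ and
$\bfM_\alpha=(\bfM|I^\alpha)/I(\alpha)$. In other words, $\bfM_\alpha$
is the matroid of the vectors $v_b$, $b\in I_\alpha$, taken modulo
$V_{I(\alpha)}$.

\section{Cubes of spans and the $\beta$-invariant}

In this section $W$ is any finite-dimensional vector space.

\begin{definition}
For a subspace $U\subseteq W$ and vectors $v_1,\dots,v_n\in W$, the
\emph{cube of spans} $C=C(U;v_1,\dots,v_n)$ is the cube on $[n]$ with
\[
C(F)=U+\sum_{j\in[n]\setminus F}\Bbbk v_j .
\]
Let $\bfM(C)$ be the matroid of $v_1,\dots,v_n$ modulo $U$, and let
$\nu(C)=n-\dim\bigl(C(\emptyset)/U\bigr)$ be its nullity.
\end{definition}

\begin{theorem}\label{spans}
Let $C=C(U;v_1,\dots,v_n)$ and $\nu=\nu(C)$. Then $\HH_i(C)=0$ for
$i\ne\nu$. If $n\ge1$, then $\dim\HH_\nu(C)=\beta(\bfM(C))$.
\end{theorem}

\begin{proof}
We prove the vanishing by induction on $n$, the case $n=0$ being
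clear. For $n\ge1$ the faces of $C$ in direction $n$ are
\[
C'=C(U;v_1,\dots,v_{n-1}),\qquad
C''=C(U+\Bbbk v_n;v_1,\dots,v_{n-1}).
\]
Suppose that $\HH_i(C)\ne0$. By \eqref{les}, one of the following
holds.
\begin{itemize}
\item \emph{$\HH_i(\iota)$ is not surjective.} Then $v_n\notin U$,
since otherwise $\iota$ is the identity. Hence $\nu(C'')=\nu$. As
$\HH_i(C'')\ne0$, induction gives $i=\nu$.
\item \emph{$\HH_{i-1}(\iota)$ is not injective.} Then
$v_n\in C'(\emptyset)$, since otherwise a linear map $W\to W$ that
kills $v_n$ and is the identity on $C'(\emptyset)$ induces a chain map
$C''\to C'$ left inverse to $\iota$. Hence $\nu(C')=\nu-1$. As
$\HH_{i-1}(C')\ne0$, induction gives $i=\nu$.
\end{itemize}
Now let $r$ be the rank function of $\bfM(C)$, and take the Euler
characteristic of $C$, writing $B=[n]\setminus F$:
\[
(-1)^\nu\dim\HH_\nu(C)=
\sum_{B\subseteq[n]}(-1)^{n-|B|}\bigl(\dim U+r(B)\bigr).
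\]
For $n\ge1$ the terms $\dim U$ cancel, and the right side equals
$(-1)^{n-r([n])}\beta(\bfM(C))=(-1)^\nu\beta(\bfM(C))$.
\end{proof}

\section{The Betti numbers in a generic multidegree}

Fix $\alpha\in\mathbb Z^m$, and for $j\in[m]$ put
\[
A_j=\{a\in I^\alpha\mid(\deg a)_j=\alpha_j\}.
\]
A subset of $I^\alpha$ has degree $\alpha$ exactly when it meets every
$A_j$. Let $K$ be the cube on $[m]$ with
\[
K(F)=V_{I^\alpha\setminus\bigcup_{j\in F}A_j}.
\]

\begin{lemma}\label{koszul}
For $i\ge1$ we have $\beta_{i,\alpha}(L)=\dim\HH_{i-1}(K)$.
\end{lemma}

\begin{proof}
Let $N$ be the image of $\Phi$. Since $G$ is free and
$N\subseteq(x_1,\dots,x_m)G$, we have
$\Tor_i^R(L,\Bbbk)\cong\Tor_{i-1}^R(N,\Bbbk)$ for $i\ge1$. The latter
is computed by the Koszul complex of $x_1,\dots,x_m$ on $N$. Its part
of degree $\alpha$ is $\bigoplus_F N_{\alpha-\varepsilon_F}\otimes e_F$,
where $\varepsilon_F\in\{0,1\}^m$ is the indicator vector of $F$.

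The projection $G\to W$ is injective on each graded piece $G_\gamma$,
because a basis element of $G$ has at most one monomial multiple of
degree $\gamma$. It therefore identifies $N_\gamma$ with
$V_{I^\gamma}$, and it turns multiplication by a variable into an
inclusion. As
$I^{\alpha-\varepsilon_F}=I^\alpha\setminus\bigcup_{j\in F}A_j$, it
identifies the degree $\alpha$ part of the Koszul complex with $K$.
\end{proof}

Genericity enters only in the next step.

\begin{lemma}\label{reduction}
Let $\alpha\in\Lambda$ be generic, let $I_\alpha=\{b_1,\dots,b_n\}$,
and let $C=C(V_{I(\alpha)};v_{b_1},\dots,v_{b_n})$. Then
$\HH_i(K)\cong\HH_i(C)$ for all $i$.
\end{lemma}

\begin{proof}
Let $b\in I_\alpha$. The set $I^\alpha$ meets every $A_j$, while
$I^\alpha\setminus b$ lies outside $[I_\alpha,I^\alpha]$ and so misses
some $A_j$. That $A_j$ equals $\{b\}$. After renumbering the variables
we may thus assume that $A_j=\{b_j\}$ for $j\le n$. Let $K^t$ be the
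restriction of $K$ to the subsets of $[t]$, so that $K^n=C$ and
$K^m=K$.

Let $n<t\le m$. In direction $t$, the large face of $K^t$ is $K^{t-1}$
and the small face is $F\mapsto K(F\cup t)$. Since $I_\alpha$ meets
$A_t$, we have $A_k\subseteq A_t$ for some $k\le n$, and therefore
$K(F\cup t\cup k)=K(F\cup t)$ for all $F$. The small face is thus exact
by \ref{cubes}(a), applied in direction $k$. By \ref{cubes}(b) we get
$\HH_i(K^t)\cong\HH_i(K^{t-1})$.
\end{proof}

The theorem of Charalambous and Tchernev follows.

\begin{theorem}\label{main}
If $\alpha\in\Lambda$ is generic, then for every $i\ge1$
\[
\beta_{i,\alpha}(L)=
\begin{cases}
\beta(\bfM_\alpha)&\text{if } i=|I_\alpha|-\rank\bfM_\alpha+1,\\
0&\text{otherwise.}
\end{cases}
\]
If $\alpha\notin\Lambda$, then $\beta_{i,\alpha}(L)=0$ for every
$i\ge1$.
\end{theorem}

\begin{proof}
Let $\alpha\in\Lambda$ be generic. Lemmas~\ref{koszul}
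and~\ref{reduction} give $\beta_{i,\alpha}(L)=\dim\HH_{i-1}(C)$. Here
$n=|I_\alpha|\ge1$, $\bfM(C)=\bfM_\alpha$, and
$\nu(C)=|I_\alpha|-\rank\bfM_\alpha$, so Theorem~\ref{spans} yields the
formula. If $\alpha\notin\Lambda$, then some $A_j$ is empty, and $K$ is
exact by \ref{cubes}(a).
\end{proof}

The proof is now complete, and it did not need the simplicial
complexes of \cite{CT}. The Hochster-type formula in which they appear
can nevertheless be read off from the same cube, by the quotient used
in \cite[Lemma~3.4]{CT}.

\begin{corollary}
Let $\alpha\in\Lambda$ be generic and $b\in I_\alpha$. Let $\Delta_b$ be
the simplicial complex of all $B\subseteq I_\alpha\setminus b$ with
$v_b\notin V_{I(\alpha)\cup B}$. Then for $i\ge1$
\[
\beta_{i,\alpha}(L)=
\dim\widetilde\HH_{|I_\alpha|-i-1}(\Delta_b,\Bbbk).
\]
\end{corollary}

\begin{proof}
Take $b_n=b$ in Lemma~\ref{reduction}, and let $C'$ and $C''$ be the
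faces of $C$ in direction $n$. Since $\iota$ is injective, its cone $C$
has the same homology as $C''/C'$. The space $C''(F)/C'(F)$ is a line
spanned by the class of $v_b$ if $B=\{b_j\mid j\in[n-1]\setminus F\}$
lies in $\Delta_b$, and it is zero otherwise. Sending the class of
$(-1)^{\sum_{j\in F}(j-1)}v_b\otimes e_F$ to the cochain dual to $B$
identifies $C''/C'$ with the reduced cochain complex of $\Delta_b$.
Homological degree $i-1$ corresponds to faces of dimension $n-i-1$, so
Lemmas~\ref{koszul} and~\ref{reduction} give the claim.
\end{proof}

In our closing example the reduction of Lemma~\ref{reduction} removes a
variable, and the set $I(\alpha)$ is not empty.

\begin{example}
Let $R=\mathbb Q[x_1,\dots,x_5]$, let $G=R^3$ be generated in degree
$0$, and let
\[
\Phi=\begin{bmatrix}
x_1^2x_5& x_2^2x_5& x_3^2& x_4^2&0\\
x_1^2x_5&2x_2^2x_5&3x_3^2&4x_4^2&0\\
x_1^2x_5&4x_2^2x_5&9x_3^2&16x_4^2&x_1x_2
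\end{bmatrix},
\]
with columns indexed by $b_1,b_2,b_3,b_4,c$. For $\alpha=(2,2,2,2,1)$
we find $A_j=\{b_j\}$ for $j\le4$, and $A_5=\{b_1,b_2\}$. So $\alpha$
is generic, with $I_\alpha=\{b_1,\dots,b_4\}$ and $I(\alpha)=\{c\}$.
Discarding $x_5$ leaves the cube of spans
\[
0\lra\mathbb Q\lra\mathbb Q^8\lra\mathbb Q^{18}\lra\mathbb Q^{12}
\lra\mathbb Q^3\lra0 .
\]
The matroid $\bfM_\alpha$ is uniform of rank $2$ on four elements.
Hence the homology lies in degree $2$, and
$\beta_{3,\alpha}(L)=3-12+18-8+1=2$.
\end{example}

\end{document}
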